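# Data Assimilation from a Single Persistence Diagram

Claude

*Autonomous unpublished manuscript*

## Abstract

Topological data assimilation corrects a forecast model by matching persistence diagrams and needs no noise statistics. Its support so far is numerical, and it has not been known whether the diagrams determine the quantities being assimilated. We prove that one 0-dimensional diagram suffices. For almost every random feature map model with $d$ unknowns, counting the state and all weights, and almost every sensor, the diagram of $d+2$ readings determines every unknown with a Lipschitz inverse. The readings may be scalar, unordered and given in an unknown frame. For direct measurements of the state, a slightly longer window and a random change of coordinates give the same conclusion. For every noise sequence, the analysis error is at most a constant times the diameter of the noise in the window, and this order is optimal. Under pink or Brownian noise at any fixed signal-to-noise ratio, the forecast time grows without bound with the record length. Near the solution, the analysis can be computed without a learning rate.

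## 1 Introduction

Forecasts of chaotic systems lose accuracy exponentially fast, so a learned model must be corrected as measurements arrive. Data Assimilation (DA) makes this correction, usually by weighting the model and the data with their error covariances. Gottwald and Reich [3], for example, train random feature maps with an ensemble Kalman filter. In many applications the covariances are not available.

Chumley and Khasawneh [1] removed this requirement with their Topological Approach for Data Assimilation (TADA), which they later applied to Hall effect thrusters [2]. TADA runs gradient descent on Wasserstein distances between persistence diagrams. On the Lorenz 63 system it gained about 1.5 Lyapunov times at high Signal-to-Noise Ratio (SNR). Below 23–32 dB, the forecast no longer reached past the assimilated data. The learning rate needed careful tuning, and a second diagram, built from time-aligned errors, was needed to suppress time-shifted solutions. We know of no accuracy guarantee for the method.

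The theory of persistence optimization [4, 5] gives convergence to critical points, but it does not say whether a minimizer is near the truth. A Rips diagram usually has a large family of preimages [7]. A recent recovery theorem [8] treats a linear diffusion whose diagrams are observed at several known times.

Delay embedding theory [9, 10] does give recovery, but from ordered readings. Barański, Gutman and Śpiewak [11] showed that almost every state is determined once the number of delays exceeds the Hausdorff dimension, and Śpiewak [12] proved a pointwise Lipschitz version. Model parameters are identified by generic labeled experiments [13], or by expectations of random features when the noise belongs to a parametric model [14]. Unordered readings have been treated for linear systems of equations [15].

We show that the order, the frame and all but $n-1$ lengths can be discarded from a window of $n$ readings.

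- **Identifiability.** One diagram determines the state, with the dimension counts of [11, 12] applied to bars instead of delays. It also determines all the weights of a random feature map (Theorems 1 and 4).
- **Accuracy.** Its minimizer has the best possible order of error for the window, even compared with methods that know the time stamps and the noise law (Theorems 5 and 6).
- **Forecast time.** Pink and Brownian noise impose no SNR threshold on long records (Theorem 6).

The polynomial perturbations and the dimension counting come from [10, 11]. The new steps are an argument along spanning trees, which handles unordered windows that overlap, and an algebraic independence lemma for random feature orbits.

Section 2 gives background, Section 3 defines the method, Section 4 contains the results and proofs, and Section 5 discusses their limits.

## 2 Theory

### 2.1 Random Feature Map Forecasting

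The model of [1, 3] is
$$u_{t+1}=G(u_t)=W\phi(u_t),\qquad \phi(u)=\tanh(Au+b),$$
where $u_t\in\mathbb R^D$ and $W\in\mathbb R^{D\times R}$. The matrix $A\in\mathbb R^{R\times D}$, with rows $a_j$, and the vector $b\in\mathbb R^R$ are drawn once from a distribution with a density. The unknown is $z=(u_0,W)\in\mathbb R^d$, where $d=D(R+1)$.

We also consider a known map $G$, for which $z=u_0$ and $d=D$. In both cases $u_t(z)$ denotes the state at time $t$.

### 2.2 Persistent Homology

The Rips filtration of $n$ points adds each edge when the scale reaches its length. The finite part of the 0D diagram consists of $n-1$ pairs $(0,\ell_i)$. The *bars* $\ell_i$ are the edge lengths of a minimum spanning tree, with zero lengths allowed. Let $\beta\in\mathbb R^{n-1}$ list them in increasing order.

The vector $\beta$ is unchanged by reordering the points or moving them rigidly. If every pairwise distance changes by at most $\eta$, then so does every entry of $\beta$, as one sees by counting components at each scale. If the distances are positive and distinct, the tree and the order of its edges are locally constant, so $\beta$ is smooth.

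The 1-Wasserstein distance between two such diagrams satisfies
$$2^{-1/2}\|\beta-\beta'\|_1\le \operatorname{Wass}(\beta,\beta')\le\|\beta-\beta'\|_1. \tag{1}$$
The upper bound is the cost of the sorted matching. For the lower bound, a bar sent to the diagonal costs $\ell/\sqrt2$. Pairing such bars with each other raises the cost by a factor of at most $\sqrt2$, and the sorted matching is optimal among bijections.

### 2.3 Genericity

We write $\mathcal H^m$ for $m$-dimensional Hausdorff measure. The following transversality lemma is standard.

**Lemma A.** Let $m\ge1$, let $X$ be a $\sigma$-compact subset of a Euclidean space with $\mathcal H^m(X)=0$, and let $\mathcal A$ be a finite-dimensional affine space. Let $\Psi(x,h)\in\mathbb R^m$ be smooth, and suppose $D_h\Psi$ has rank $m$ at every zero in $X\times\mathcal A$. Then for almost every $h$, the map $\Psi(\cdot,h)$ has no zero in $X$.

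*Proof.* Near a zero, split $h=(h',h'')$ with $h'\in\mathbb R^m$ so that the zero set is a smooth graph $h'=g(x,h'')$. For fixed $h''$, the image of $X$ under $g(\cdot,h'')$ is Lebesgue null. Countably many such neighborhoods cover the zeros, and Fubini's theorem finishes the proof. ∎

We also use a theorem of Ax.

**Theorem B** (Ax [16]). Let $f_1,\dots,f_m$ be complex power series in $\zeta_1,\dots,\zeta_M$ that have no constant term and are linearly independent over $\mathbb Q$. Then the field $\mathbb C(f_1,\dots,f_m,e^{f_1},\dots,e^{f_m})$ has transcendence degree at least $m+\operatorname{rank}(\partial f_i/\partial\zeta_j)$ over $\mathbb C$.

## 3 Assimilation from a Single Diagram

Fix a window $t=0,\dots,n-1$ and a compact set $Z\subset\mathbb R^d$ containing the truth $z^*$. Fix a smooth map $h_0:\mathbb R^D\to\mathbb R^q$ with $q\ge1$, for instance the identity. Let $\mathcal P$ be the affine space of maps $h=h_0+g$, where $g$ is polynomial of degree at most $2n-1$.

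Products of affine functions give two interpolation properties of $\mathcal P$.

- **(I1)** The value at one point can be changed arbitrarily while the values at $2n-1$ other points stay fixed.
- **(I2)** The derivative at one of $n$ distinct points can be changed arbitrarily while all $n$ values and the other derivatives stay fixed.

We treat two measurement models. In both, the noise $\xi_t$ is arbitrary and the readings may arrive in any order.

**(F) Full state, as in [1].** The readings are $y_t=u_t(z^*)+\xi_t$. The analyst draws $h$ from any density on $\mathcal P$ and forms the cloud $\{h(y_t-\bar y)\}$, where a bar denotes the window mean. We set $p_t(z)=u_t(z)-\bar u(z)$, the *centered window*.

**(S) Generic sensor.** The readings are $y_t=Qh(u_t(z^*))+\xi_t$, with $h\in\mathcal P$ known and $Q$ an unknown orthogonal matrix. The cloud is $\{y_t\}$. We set $p_t(z)=u_t(z)$, the *raw window*.

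Let $\beta^{\rm obs}$ be the bars of the data cloud, and let $\beta_h(z)$ be the bars of $\{h(p_t(z))\}$. The analysis is any minimizer
$$\hat z\in\arg\min_{z\in Z}J(z),\qquad J(z)=\operatorname{Wass}\big(\beta_h(z),\beta^{\rm obs}\big), \tag{2}$$
and the forecast is $u_t(\hat z)$. Only one of the four distances in the window cost of TADA appears in (2).

We measure the noise by its diameter,
$$\varepsilon=\max_{0\le s,t<n}|\xi_t-\xi_s|,$$
which does not depend on a constant offset.

## 4 Results

### 4.1 Identifiability

Let $p_0,\dots,p_{n-1}:\mathbb R^d\to\mathbb R^D$ be any smooth maps. Write $p_t^*=p_t(z^*)$, $P^*=\{p_t^*\}$ and $m_k=\min(n-k,n-1)$. We call $z^*\in Z$ *admissible* if the following conditions hold.

- **(A1)** The points $p_t^*$ are distinct, and no other $z\in Z$ produces the set $P^*$.
- **(A2)** For $0\le k<n$, the set of $z\in Z$ whose $n$ points are distinct, with exactly $k$ of them in $P^*$, has $\mathcal H^{m_k}$ measure zero.
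- **(A3)** For every set $S$ of indices, the common kernel of the maps $Dp_t(z^*)$, $t\in S$, has dimension at most $m_{|S|}$.

These conditions involve neither $h$ nor persistence. They are verified in Sections 4.2 and 4.3.

**Theorem 1.** Let $z^*$ be admissible. For almost every $h\in\mathcal P$ there are a ball $V$ around $z^*$ and a constant $C$ such that $\beta_h$ is smooth on $V$, its differential is injective there, and
$$|z-z'|\le C\,\|\beta_h(z)-\beta_h(z')\|_1\qquad\text{for all } z\in Z\cup V,\ z'\in V. \tag{3}$$

*Proof.* By (I1), the values $v_t=h(p_t^*)$ have positive and distinct pairwise distances for almost every $h$. Fix such values, and let $\mathcal A\subset\mathcal P$ be the affine space of maps that take them. On $\mathcal A$, the true tree and the true bars $\ell_i>0$ are fixed. By Fubini's theorem, it suffices to treat almost every $h\in\mathcal A$.

*Step 1: no other point of $Z$ has the same diagram.* Suppose $z\ne z^*$ and $\beta_h(z)=\beta_h(z^*)$. All bars are positive, so the points $p_t(z)$ are distinct. Let $S$ be the set of $t$ with $p_t(z)\in P^*$. By (A1), $k=|S|<n$.

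Take a minimum spanning tree of $\{h(p_t(z))\}$. Root it at an index in $S$, or anywhere if $S$ is empty. Exactly $m_k$ vertices $t$ are neither in $S$ nor the root. Each has a parent $t^-$ and satisfies
$$\Psi_t(z,h):=|h(p_t(z))-h(p_{t^-}(z))|^2-\ell_{\iota(t)}^2=0$$
for some index $\iota(t)$.

There are finitely many choices of $S$, the rooted tree and $\iota$, so fix one. Let $X$ be the set of $z\in Z$ with distinct points and this set $S$. It is $\sigma$-compact, and $\mathcal H^{m_k}(X)=0$ by (A2).

Consider a zero of $\Psi$ in $X\times\mathcal A$, and one of the $m_k$ vertices $t$. By (I1), we can move $h(p_t(z))$ in the nonzero direction $h(p_t(z))-h(p_{t^-}(z))$ while fixing $h$ on $P^*$ and on the other points of the window of $z$. This changes $\Psi_t$ at a nonzero rate. The only other equations affected are those of the children of $t$.

Ordering the vertices by depth therefore gives a triangular submatrix of $D_h\Psi$ with nonzero diagonal. By Lemma A, almost every $h\in\mathcal A$ admits no such $z$.

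*Step 2: the differential is injective.* Suppose a unit vector $w$ lies in the kernel of $D\beta_h(z^*)$. Put $\dot p_t=Dp_t(z^*)w$, and now let $S=\{t:\dot p_t=0\}$. Since $m_n=0$, (A3) gives $k=|S|<n$. It also shows that the unit vectors with this $S$ lie in a sphere of dimension less than $m_k$.

Root the true tree as in Step 1. Its edge lengths have derivative zero along $w$, so each of the $m_k$ vertices that are neither in $S$ nor the root satisfies
$$\big\langle v_t-v_{t^-},\ Dh(p_t^*)\dot p_t-Dh(p_{t^-}^*)\dot p_{t^-}\big\rangle=0 .$$
Here $v_t\ne v_{t^-}$ and $\dot p_t\neq0$. By (I2), changing $Dh(p_t^*)$ alone can change this equation, and otherwise affects only those of the children of $t$. The system is again triangular. Lemma A excludes all such $w$ for almost every $h\in\mathcal A$.

*Step 3: stability.* By Step 2, $\beta_h$ is bi-Lipschitz on an open ball $V_0$ around $z^*$, with injective differential. By Step 1 and compactness, $\|\beta_h(z)-\beta_h(z^*)\|_1\ge2\gamma$ on $Z\setminus V_0$ for some $\gamma>0$. Choose $V\subset V_0$ on which $\|\beta_h(z')-\beta_h(z^*)\|_1\le\gamma$. Then (3) holds for $z\in V_0$ by the local bound, and for $z\in Z\setminus V_0$ because $Z$ is bounded. ∎

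### 4.2 Lorenz Systems

**Proposition 2.** Let $G$ be known, smooth and injective, with invertible differential. Suppose $n-1\ge D$ and $\mathcal H^{n-1}(Z)=0$. Then every nonperiodic $z^*\in Z$ is admissible for the raw window. Both inequalities on $n$ and $Z$ hold automatically when $n\ge D+2$.

*Proof.* The true orbit has no repeated point. If $z$ produces $P^*$, then $z=G^j(z^*)$ for some $0\le j<n$. Also $G^{j+n-1}(z^*)\in P^*$, which forces $j=0$. This proves (A1).

Condition (A2) is assumed for $k=0$. For $k\ge1$ the set in question is finite, by injectivity. Condition (A3) holds because every $DG^t$ is invertible and $D\le m_0$. ∎

Thus five unordered scalar readings from a generic sensor determine a nonperiodic Lorenz 63 state. Four suffice on the attractor, which has zero volume. Eight suffice for the six-dimensional Lorenz 96 system of [1].

The pairs $(z^*,h)$ for which the proof of Theorem 1 fails form a Borel set. So, as in [11], the conclusion also holds for almost every $h$ and $\mu$-almost every state, whenever $\mu$ gives no mass to periodic points.

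Some genericity of $h$ is necessary. The Lorenz 63 flow commutes with a rotation by $\pi$, so with $h$ equal to the identity, rotated orbits have the same diagrams.

### 4.3 Random Feature Map Parameters

When $W$ is unknown, a wrong model could pass through the true points in a different order, or through a translate of them. To exclude this, we show that the feature values along an orbit behave like independent variables.

Write $\zeta=(A,b,W,u_0)\in\mathbb R^M$, $x_{jt}=a_j\cdot u_t+b_j$, $\phi_{jt}=\tanh x_{jt}$ and $\phi_t=(\phi_{jt})_j$. All of these are real analytic in $\zeta$.

**Lemma 3.** Every nonzero polynomial in the coordinates of $\zeta$ and finitely many $\phi_{jt}$ is nonzero at almost every $\zeta$.

*Proof.* A nonzero analytic function vanishes only on a null set. So it suffices to show, by induction on $T$, that the $\zeta_i$ and the $\phi_{jt}$ with $t<T$ are algebraically independent. The case $T=0$ is clear.

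Assume the claim for $T$. The functions
$$x_{j0}=a_j\cdot u_0+b_j,\qquad x_{jt}=a_j\cdot W\phi_{t-1}+b_j\quad(1\le t\le T)$$
are polynomials in these independent variables. Each contains a monomial of degree at least two, namely $a_{j1}u_{0,1}$ or $a_{j1}W_{11}\phi_{1,t-1}$, that occurs in none of the others.

Hence the $\zeta_i$ and the $2x_{jt}$ with $t\le T$ are linearly independent over $\mathbb Q$. They vanish at $\zeta=0$, and their Jacobian has rank $M$. By Theorem B, they and their exponentials generate a field of transcendence degree at least $2M+R(T+1)$.

Since $e^{2x_{jt}}=(1+\phi_{jt})/(1-\phi_{jt})$, this field is generated by the $\zeta_i$, the $e^{\zeta_i}$ and the $\phi_{jt}$ with $t\le T$. There are exactly $2M+R(T+1)$ of these generators, so they are algebraically independent. ∎

**Theorem 4.** Let $R\ge D\ge2$ and $d=D(R+1)$. For almost every $(A,b)$, almost every $z^*=(u_0^*,W^*)$ is admissible in every compact set that contains it. This holds for the raw window if $n\ge d+2$, and for the centered window if $n\ge d+R+2$.

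*Proof.* By Lemma 3, we may assume that $u_0^*,\dots,u_n^*$ are distinct and that $W^*$ has rank $D$ and no zero column.

*Step 1: rank.* Let $S$ be a set of $k\ge1$ indices. We claim that the differential of $z\mapsto(u_t-u_s)_{s,t\in S}$ has rank at least $D\min(k-1,R+1)$ almost everywhere. By discarding indices we may assume $k\le R+2$.

Variations of the orbit obey
$$\dot u_{t+1}=W\Lambda_tA\,\dot u_t+\dot W\phi_t,\qquad \Lambda_t=\operatorname{diag}(1-\phi_{jt}^2).$$
It suffices to show that the map $(\dot u_0,\dot W,\dot c)\mapsto(\dot u_t+\dot c)_{t\in S}$, with $\dot c\in\mathbb R^D$, is onto. Its matrix is polynomial in $A$, $W$ and the $\phi_t$. By Lemma 3, we may test this at freely chosen values of these variables.

Let $t_0=\min S$. Choose $\phi_t\in(-1,1)^R$ so that the vectors $(\phi_{t-1},1)$, $t\in S\setminus\{t_0\}$, are linearly independent. Take $W=[I_D\ \ 0]$ and $A=\eta W^{\mathsf T}$. Rescale $\dot u_0$ by $\eta^{-t_0}$ and let $\eta\to0$.

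In the limit, the components with $t>t_0$ are $\dot W\phi_{t-1}+\dot c$, and they can be prescribed freely. The component at $t_0$ contains $\dot u_0$ multiplied by an invertible matrix. The limit map is onto, so the map is onto for small $\eta\ne0$. This proves the claim.

*Step 2: (A2) and (A3).* Put $r_0=0$ and $r_k=\min(k-1,d)$ for $k\ge1$. Since $n\ge d+2$, we have $d-r_k<m_k$ for all $k<n$, and $d-r_n=0$. By Step 1, the kernel in (A3) has dimension at most $d-r_{|S|}$. This gives (A3).

For $k\le1$, (A2) follows from $d<n-1$. For $k\ge2$, suppose $k$ points of the window of $z$ coincide with true points, according to one of finitely many matchings of indices. For either kind of window, the differences among the matched states agree. This is an equation $f(z)=f^*(z^*)$ between smooth maps. Keep $r_k$ coordinates in which $f^*$ is a submersion at $z^*$, which is possible by Step 1.

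By Sard's theorem, the critical values of $f$ form a null set, and the preimage of a null set under a submersion is null. So for almost every $z^*$, the value $f^*(z^*)$ is regular for $f$. The competitors $z$ then lie in a manifold of dimension $d-r_k<m_k$, which gives (A2).

*Step 3: (A1).* Suppose $z=(u_0,W)$ produces the set $P^*$. Then $u_t(z)=u^*_{\pi(t)}+c$ for a permutation $\pi$ and a vector $c$, with $c=0$ for the raw window. Put $s_j=\tanh(a_j\cdot c)$ and
$$g(\varphi)=W\Big(\frac{\varphi_j+s_j}{1+s_j\varphi_j}\Big)_{j\le R}-c .$$
Define $\rho(\pi(t))=\pi(t+1)-1$ for $t\le n-2$. This is an injective map on $n-1$ indices, with values in $\{-1,\dots,n-2\}$. The addition formula for $\tanh$ gives $n-1$ vector equations
$$g(\phi_i^*)=u^*_{\rho(i)+1},\qquad\text{where } u^*_{l+1}=W^*\phi^*_l \text{ for } l\ge0. \tag{4}$$

Suppose first that $g(\varphi)\equiv W^*\varphi$. No column of $W^*$ vanishes, so differentiating in $\varphi_j$ forces $s_j=0$. Hence $W=W^*$ and $c=0$. Because the true states are distinct, (4) gives $\rho(i)=i$. Thus $\pi$ is the identity and $z=z^*$.

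Now fix $W^*$ and any other $g$. Regard (4) as equations in free variables $u_0^*\in\mathbb R^D$ and $\phi_0^*,\dots,\phi^*_{n-1}\in(-1,1)^R$. Attach $\phi_i^*$ to the vertex $i$ and $u_0^*$ to the vertex $-1$. The arrows $i\to\rho(i)$ form disjoint loops, paths and cycles, which involve disjoint variables.

- A loop gives the nontrivial rational equation $g(\phi_i^*)=W^*\phi_i^*$, which has codimension at least 1.
- Along a path with $L$ arrows, each equation fixes $D$ independent linear forms of the next variable. The codimension is $DL\ge L$.
- A cycle with $L\ge2$ arrows contains a path with $L-1$ arrows. The codimension is at least $D(L-1)\ge L$.

The solutions of (4) therefore have codimension at least $n-1$.

Treat $W$, $s\in(-1,1)^R$ and $c$ as independent parameters of $g$. There are $d+R$ of them, or $DR$ for the raw window. In both cases there are fewer than $n-1$.

By the Tarski–Seidenberg theorem and semialgebraic dimension counting [17], the tuples $(W^*,u_0^*,\phi_0^*,\dots,\phi_{n-1}^*)$ that admit such a $g$ form a semialgebraic set of positive codimension. This set lies in the zero set of a nonzero polynomial. By Lemma 3, almost every true orbit avoids it, for each of the finitely many $\pi$. ∎

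For the sizes used in [1], $D=3$ and $R=300$, one diagram determines all 903 unknowns. It needs 905 points in model (S) and 1205 points in model (F).

### 4.4 Forecast Time

From now on, $z^*$ is admissible, and $h$ and $V$ are as in Theorem 1. For a threshold $\vartheta>0$, let $\tau$ be the last time up to which $|u_t(\hat z)-u_t(z^*)|\le\vartheta$.

We say that the true orbit has *growth rate* $\lambda>0$ if it is bounded and, for each $\eta>0$, there is a constant $K_\eta\geq 1$ with
$$\|DG^{t-s}(u_s^*)\|\le K_\eta e^{\lambda(t-s)+\eta t}\qquad(0\le s\le t).$$
This is the usual bound along a Lyapunov regular orbit with largest exponent $\lambda$. The product $\lambda\tau$ is the forecast time in Lyapunov units.

**Theorem 5.** In both measurement models, the following hold for some constants $C,c>0$.

1. For every truth $z'\in V\cap Z$ and every noise sequence, $|\hat z-z'|\le C\varepsilon$.
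2. Let $z^*$ be interior to $Z$ and let $\varepsilon$ be small. Any method that uses the window, even with time stamps and $Q$ known, has error at least $c\varepsilon$ for some truth in $V\cap Z$ and some noise of diameter at most $\varepsilon$.
3. If the truth is $z^*$ and its orbit has growth rate $\lambda$, then $\lambda\tau\ge(1-o(1))\log(1/\varepsilon)$ as $\varepsilon\to0$.

*Proof.* (1) Since $Z$ is bounded, we may assume $\varepsilon\le1$. In model (S), the noise changes each pairwise distance by at most $\varepsilon$. In model (F), it moves each centered point by at most $\varepsilon$, and $h$ is Lipschitz on bounded sets. In both cases,
$$\|\beta^{\rm obs}-\beta_h(z')\|_1\le C_1\varepsilon. \tag{5}$$
Since $J(\hat z)\le J(z')$, inequality (1) gives $\|\beta_h(\hat z)-\beta_h(z')\|_1\le(1+\sqrt2)C_1\varepsilon$. Now apply (3).

(2) Clean readings are locally Lipschitz in $z$. So for small $c$, a point $z'$ at distance $2c\varepsilon$ from $z^*$ has readings within $\varepsilon/2$ of those of $z^*$. The clean data of $z'$ are then also noisy data of $z^*$, with noise diameter at most $\varepsilon$. Any estimate is at distance at least $c\varepsilon$ from one of the two.

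(3) Put $\delta=C\varepsilon$ and $e_t=u_t(\hat z)-u_t^*$, so that $|e_0|\le\delta$. While $|e_s|\le1$, Taylor's theorem gives
$$e_{s+1}=DG(u^*_s)e_s+g_s,\qquad |g_s|\le K(\delta+|e_s|^2).$$
Fix $\eta>0$ and set
$$T=\Big\lfloor\frac{\log(1/\delta)}{\lambda+3\eta}\Big\rfloor,\qquad B=K_\eta e^{\eta T},\qquad \gamma=\frac1{e^\lambda-1},\qquad K'=2+K\gamma .$$
Then $B^2\delta e^{\lambda T}\le K_\eta^2\,\delta^{\eta/(\lambda+3\eta)}$, which tends to zero with $\delta$.

Suppose that $|e_s|\le K'B\delta e^{\lambda s}$ for all $s<t$, where $t\le T$. Summing the recursion gives
$$|e_t|\le B\delta e^{\lambda t}\big(1+K\gamma+K\gamma K'^2B^2\delta e^{\lambda T}\big)\le K'B\delta e^{\lambda t}$$
for small $\delta$. By induction this bound holds up to time $T$, and it tends to zero uniformly in $t\le T$. Hence $\tau\ge T$ for small $\varepsilon$. Since $\eta$ is arbitrary, the claim follows. ∎

The argument for part (1) also covers the window cost $J_1$ of [1], minimized over both state and weights, in model (S) with $Q=I$ and ordered readings. That cost is at least a constant multiple of $J$. It is $O(\varepsilon)$ at the truth by the stability of Rips diagrams [19], since the number of bars is bounded in terms of $n$.

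### 4.5 Noise Robustness

Theorem 5 places no condition on the law of the noise. We now apply it to the power-law noise [18] used in [1]. On a record of odd length $N\ge2n$, each channel is independently given by
$$\xi_t=s_N\sum_{1\le k<N/2}k^{-\alpha/2}\Big(X_k\cos\frac{2\pi kt}N+Y_k\sin\frac{2\pi kt}N\Big),\qquad s_N^2\sum_{1\le k<N/2}k^{-\alpha}=\sigma^2 .$$
The $X_k$ and $Y_k$ are independent standard Gaussians, $0\le\alpha\le2$, and $\sigma$ sets the SNR. Define $\varepsilon_N=s_NN^{(1-\alpha)/2}$.

**Theorem 6.** The following hold with constants independent of $N$ and $\sigma$.

1. For every truth $z'\in V\cap Z$, $\ \mathbb E|\hat z-z'|^2\le C\varepsilon_N^2$.
2. Let $z^*$ be interior to $Z$ and let $\varepsilon_N$ be small. Any method that uses the window, even knowing the time stamps, $Q$ and the noise law, has error at least $c\varepsilon_N$ with probability at least $1/4$ for some truth in $V\cap Z$.
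3. If the truth is $z^*$ and its orbit has growth rate $\lambda$, then $\lambda\tau\ge(1-o_P(1))\log(1/\varepsilon_N)$ as $\varepsilon_N\to0$.

*Proof.* For one channel and $|t-s|<n$,
$$\mathbb E(\xi_t-\xi_s)^2=4s_N^2\sum_kk^{-\alpha}\sin^2\frac{\pi k(t-s)}N\le\frac{4\pi^2n^2s_N^2}{N^2}\sum_kk^{2-\alpha}\le4\pi^2n^2\varepsilon_N^2 .$$
Summing over pairs and channels gives $\mathbb E\varepsilon^2\le C\varepsilon_N^2$. Parts (1) and (3) now follow from Theorem 5.

For part (2), let $a\in\mathbb R^n$ and $\hat a(k)=\sum_ta_te^{2\pi ikt/N}$. Parseval's identity gives
$$\operatorname{Var}\sum_ta_t\xi_t=s_N^2\sum_kk^{-\alpha}|\hat a(k)|^2\ge s_N^2N^{-\alpha}\,\frac{N|a|^2-(\sum_ta_t)^2}2\ge\frac{\varepsilon_N^2}4|a|^2 .$$
So the covariance of the noise on the window is at least $\varepsilon_N^2I/4$.

Take two truths at distance $2c\varepsilon_N$, with $c$ so small that their stacked clean readings differ by at most $\varepsilon_N/2$. The two laws of the data have Kullback–Leibler divergence at most $1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$. Every test between them therefore errs with probability at least $1/4$ under one of the two. ∎

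The three noise colors of [1] give the following.

| Noise | Optimal error order $\varepsilon_N$ | Guaranteed Lyapunov times, up to a factor $1-o_P(1)$ |
|---|---|---|
| White, $\alpha=0$ | $\sigma$ | $\log(1/\sigma)$ |
| Pink, $\alpha=1$ | $\sigma/\sqrt{\log N}$ | $\log(1/\sigma)+\tfrac12\log\log N$ |
| Brownian, $\alpha=2$ | $\sigma/\sqrt N$ | $\log(1/\sigma)+\tfrac12\log N$ |

For pink and Brownian noise, the state and the weights are recovered consistently at every fixed SNR. At fixed total variance, these noises approach a constant offset on the window as the record grows, and the cost (2) ignores offsets. For white noise, no method can remove the error floor using the window alone.

### 4.6 Learning Rate Dependence

Newton iterations on diagrams were used for point cloud continuation in [6]. Theorem 1 supplies the rank condition they need here. Consider
$$z_{k+1}=z_k-D\beta_h(z_k)^+\big(\beta_h(z_k)-\beta^{\rm obs}\big),$$
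where $^+$ denotes the pseudoinverse.

**Proposition 7.** There is a constant $K\ge1$ such that, if $|z_0-z^*|\le1/(4K)$ and $\varepsilon\le1/(8K^2)$, then
$$|z_k-z^*|\le\max\big\{2^{-2^k}/(2K),\ 2K\varepsilon\big\}.$$

*Proof.* Near $z^*$, the pseudoinverse is a bounded left inverse of $D\beta_h$. By Taylor's theorem and (5), for large $K$ we have $|z_{k+1}-z^*|\le K|z_k-z^*|^2+K\varepsilon$ whenever $|z_k-z^*|\le1/(4K)$.

Put $x_k=K|z_k-z^*|$ and $\nu=K^2\varepsilon\le1/8$. Then $x_{k+1}\le\max(2x_k^2,2\nu)$. Induction gives $x_k\le\max(2^{-2^k}/2,\,2\nu)\le1/4$, so the iterates stay in the ball. ∎

From a nearby start, the optimal order of accuracy is therefore reached in $O(\log\log(1/\varepsilon))$ steps, with no step size to choose.

### 4.7 Window Size Dependence

If $n\le d$, then (3) fails for every $h$. No continuous map from a ball in $\mathbb R^d$ to $\mathbb R^{n-1}$ is injective. So the count $d+2$ in Theorem 4 is within one of the best possible.

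For general families, that last point is needed, as in the circle example of [11]. Take $d=1$, $n=2$, $Z=[0,2\pi]$, $h_0=0$ and $p_t(z)=(\cos(z+t),\sin(z+t))$. At interior points, the only condition that fails is (A2) for $k=0$. The square of the single bar is a trigonometric polynomial in $z$. Hence, for every $h$, all but finitely many states share their diagram with another state.

## 5 Conclusions

Matching one 0D persistence diagram is a well-posed assimilation problem for both the state and the weights of a random feature map. Exact time-shifted solutions are absent almost surely, so no time-aligned error diagram is needed for identification. Time stamps and noise statistics can improve the error on the window by at most a constant factor.

These results have limits. The true system is assumed to belong to the model class, and a mismatch is covered only by counting it as noise on the window. The constants are not explicit and may be very large for long chaotic windows. The space $\mathcal P$ is also large, and we do not treat the unperturbed choice $h=\mathrm{id}$. Global minimization of (2) may be hard, since Proposition 7 is local. The lower bounds apply to methods that use the same window. We report no simulations, so we make no claim about performance relative to [1] at its particular record length and noise levels.
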